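\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label={(\roman*)}}
\newcommand\dd{\mathrm{d}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\Aa{\mathcal{A}}
\newcommand\Indic[1]{\mathbf{1}_{\{#1\}}}

\title{Optimal control of L\'evy tax processes with bailouts of arbitrary cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spectrally negative L\'evy process is taxed at its running maximum, at a rate in $[\alpha,\beta]$, and is kept nonnegative by bailouts costing $\eta$ per unit. Al Ghanim, Loeffen and Watson showed that, for $\eta\ge1$, a threshold tax rate with minimal bailouts maximises the net present value. We solve the problem for every $\eta\ge0$. Their conclusion holds precisely when $\eta\ge\eta^*$, for an explicit constant $\eta^*\in(\beta,1)$. For $\beta<\eta<\eta^*$, it is optimal to make voluntary lump-sum bailouts which lift the maximum across a system of bands, determined by one ordinary differential equation. The value is finite but unattained at $\eta=\beta$, and infinite for $\eta<\beta$. We also show that, when $\alpha<\beta$, the optimality of threshold strategies extends to all L\'evy processes with finite mean if and only if $\eta=1$.
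\end{abstract}

\paragraph{Key words and phrases.} Tax process, L\'evy process, capital injections, singular control, band strategy, scale function.

\section{Introduction}

Suppose that a government taxes an insurance company whenever its capital sets a new record, and must rescue the company whenever its capital becomes negative. Each unit of money injected costs the government $\eta$ units. When $\eta\ge1$, there is no reason to inject anything before it is needed. When $\eta<1$, for instance because bailouts are co-financed by a third party, matters are less clear. An injection large enough to set a new record is partly returned as tax, and it leaves the company with a permanently larger untaxed buffer. In this work, we determine when such voluntary bailouts are worthwhile, and how they should be made.

Loss carryforward taxation was introduced into risk theory by Albrecher and Hipp \cite{AH} and extended to spectrally negative L\'evy processes in \cite{ARZ}. Wang and Hu \cite{WH} optimised the tax rate in the absence of bailouts. Albrecher and Ivanovs \cite{AI} added minimal bailouts to the model, and Wang, Wu and Chi \cite{WWC} found the best level at which to start taxing in their presence. The closest work to ours is that of Al Ghanim, Loeffen and Watson \cite{ALW}, who optimise over adapted tax rates and bailouts together. For spectrally negative processes and $\eta\ge1$, they prove that it is optimal to tax at the lowest rate below a threshold and at the highest rate above it, and to keep bailouts minimal. They point out that minimal bailouts may fail to be optimal for $\eta<1$, and leave that case unsolved.

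In the related problem of dividends with capital injections, a double barrier strategy is optimal for spectrally negative L\'evy processes \cite{APP}. Noba \cite{Noba} showed that this persists, under mild assumptions, when there are jumps in both directions. It is therefore natural to ask whether the theorem of \cite{ALW} also survives positive jumps.

We now state the problem. Fix a discount rate $q>0$, tax rate bounds $0\le\alpha\le\beta<1$ with $\beta>0$, and a penalty factor $\eta\ge0$. Let $X$ be a L\'evy process with $\EE|X_1|<\infty$ and $X_0=x$, and let $\bar x\ge x\vee0$ be the initial record. Throughout, `increasing' is meant in the weak sense, $\int_0^t$ denotes integration over $[0,t]$, and $y^-=(-y)\vee0$.

\begin{definition}\label{d:adm}
Let $T$ (cumulative tax) and $L$ (cumulative bailouts) be increasing c\`adl\`ag processes with $T_{0-}=L_{0-}=0$, adapted to a filtration which satisfies the usual conditions and in which $X$ is a L\'evy process. Put $M_{0-}=\bar x$ and
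\[
M_t=\bar x\vee\sup_{u\le t}(X_u+L_u),\qquad U_t=X_t+L_t-T_t,\qquad S_t=M_t-T_t .
\]
The control $\pi=(T,L)$ is \emph{admissible} if $\EE\int_0^\infty e^{-qt}\,\dd L_t<\infty$ and, almost surely, $\alpha\,\dd M\le\dd T\le\beta\,\dd M$ and $U\ge0$. It has \emph{minimal bailouts} if $\int_0^\infty\Indic{U_t>0}\,\dd L_t=0$. We write $\Pi$ for the set of admissible controls.
\end{definition}

The measure $\dd M$ is carried by $\{U=S\}$, so the \emph{record} $S$ is the running maximum of the \emph{capital} $U$, with initial level $\bar x$. The problem is to find
\begin{equation}\label{e:problem}
v^*(x,\bar x)=\sup_{\pi\in\Pi}v^\pi(x,\bar x),\qquad v^\pi(x,\bar x)=\EE P_\infty,\qquad P_t=\int_0^te^{-qu}(\dd T_u-\eta\,\dd L_u),
\end{equation}
and a control attaining the supremum. The controls of \cite{ALW} form the subclass $\Pi^c$ in which the filtration is that of $X$, the process $M$ is continuous with $M_0=\bar x$, and $\dd T=H\,\dd M$ with $H$ adapted and left-continuous. (That paper uses the left-continuous version of $L$, which changes neither $M$ nor the value.) The class $\Pi$ also allows a lump-sum bailout to set a new record, in which case the excess is taxed.

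We make three contributions. First, in Theorem~\ref{t:main}, we solve \eqref{e:problem} for spectrally negative $X$ and all $\eta\ge0$. The suprema over $\Pi$ and $\Pi^c$ agree, so this determines the value of the problem exactly as it was posed in \cite{ALW}. As there, the only condition on the L\'evy measure is a finite mean, without which no control is admissible. The new optimal strategies have a band structure, reminiscent of that in dividend problems \cite{AM}, and the number of bands can be arbitrarily large.

Second, we find the exact range of validity of the theorem of \cite{ALW}. It is $\eta\ge\eta^*$, where $\eta^*$ is given in terms of scale functions and is always strictly smaller than $1$. For driftless Brownian motion and $\beta=1/2$, for example, $\eta^*=2/\pi$.

Third, in Theorem~\ref{t:two}, we allow positive jumps. Minimal bailouts always suffice when $\eta\ge1$, and the highest tax rate always suffices when $\eta\le1$, which solves the problem for every L\'evy process at $\eta=1$. For each $\eta>1$, however, threshold tax rates can fail to be optimal, so the analogue of Noba's theorem is false. We do not identify the optimal strategy for general processes with positive jumps when $\eta\ne1$.

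Section~\ref{s:bands} recalls what we need about scale functions and introduces tax processes with band bailouts. Section~\ref{s:solution} contains the two theorems and some examples, and the longer proofs are collected in Section~\ref{s:proofs}.

\section{Tax processes with band bailouts}\label{s:bands}

Except in Sections~\ref{s:two} and~\ref{s:prooftwo}, $X$ is spectrally negative: it has no positive jumps and its paths are not decreasing. We also leave out the trivial case of a pure drift.

\subsection{Preliminaries on spectrally negative L\'evy processes}

Write the Laplace exponent of $X$ as
\[
\psi(z)=\psi'(0)z+\tfrac12\sigma^2z^2+\int_0^\infty(e^{-z\theta}-1+z\theta)\,\nu(\dd\theta),
\]
and let $\Phi$ be the positive root of $\psi=q$. The scale function $W$ vanishes on $(-\infty,0)$, is continuous and strictly increasing on $[0,\infty)$, and has Laplace transform $1/(\psi-q)$. It is locally Lipschitz on $(0,\infty)$. If $X$ has unbounded variation, then $W$ is continuously differentiable on $(0,\infty)$ and $W(0)=0$. For $x\in\RR$, put
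\[
\overline W(x)=\int_0^xW(y)\,\dd y,\qquad Z(x)=1+q\overline W(x),\qquad G(x)=\frac{\psi'(0)}q+\int_0^xZ(y)\,\dd y .
\]
Derivatives at $0$, and derivatives of $W$, are taken from the right. We have $Z'(x)/Z(x)\to\Phi$ as $x\to\infty$. See \cite[Chapter~8]{Kyp} for background.

We need three further known facts. The first \cite{APP,ALW} is that $\Aa_qZ=\Aa_qG=0$ on $(0,\infty)$, where
\[
\Aa_qf(x)=\tfrac12\sigma^2f''(x)+\psi'(0)f'(x)+\int_0^\infty\bigl(f(x-\theta)-f(x)+\theta f'(x)\bigr)\nu(\dd\theta)-qf(x)
\]
and the first term is absent if $\sigma=0$. The second concerns $\widetilde G=G-Z/\Phi$. If $\underline X$ denotes the infimum of $X$ up to an independent exponential time of rate $q$, then \cite[Theorem~8.1]{Kyp} and the Wiener--Hopf factorisation give
\begin{equation}\label{e:Gtilde}
\widetilde G'(x)=\PP_x(\underline X<0),\qquad \widetilde G(x)=-\EE_x[\underline X^-],\qquad x\ge0,
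\end{equation}
where the subscript is the starting point of $X$. Both functions are therefore bounded on $[0,\infty)$ and vanish at infinity. The third \cite[Theorem~1]{AKP} is that, if $\hat\tau_s$ is the first time at which $X$ is more than $s>0$ below its running maximum, then
\begin{equation}\label{e:phi}
\phi(s):=\EE[e^{-q\hat\tau_s}]=Z(s)-\frac{qW(s)^2}{W'(s)} .
\end{equation}
Note that $0<\phi<1$ and $\phi(s)\to0$ as $s\to\infty$.

On $[0,\infty)$, define
\[
\rho=\overline W/W,\qquad n=G-Z\rho,
\]
with $\rho(0)=0$. These are continuous, and \eqref{e:phi} shows that almost everywhere
\begin{equation}\label{e:nprime}
\rho'=\frac{1-\phi}{Z-\phi}>0,\qquad n'=1-Z\rho'=\phi\,\frac{Z-1}{Z-\phi}\in(0,\phi).
\end{equation}
Since $n=\widetilde G+(1-\widetilde G')Z/Z'$ on $(0,\infty)$, the function $n$ increases strictly from $\psi'(0)/q$ to $1/\Phi$.

\subsection{Definition and functionals of tax processes with band bailouts}

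Write $\tau_c=\inf\{t\ge0:U_t>c\}$. Under any admissible control, $S_t\ge(1-\beta)M_t\ge(1-\beta)(X_t-\inf_{u\le t}X_u)$. Hence, for $c\ge\bar x$,
\begin{equation}\label{e:tau}
\tau_c\le\varsigma_c:=\inf\Bigl\{t:X_t-\inf_{u\le t}X_u>\frac{c}{1-\beta}\Bigr\}.
\end{equation}
Almost surely, $\varsigma_c$ is finite and tends to $0$ as $c\downarrow0$.

Let $\pi^0\in\Pi^c$ be the control with constant tax rate $\beta$ and minimal bailouts. It is constructed for every initial state, including $\bar x=0$, in \cite[Sections~4.1--4.2]{ALW}. We modify it so that the record skips a given bounded, relatively open set $B\subset[0,\infty)$, whose components we call \emph{bands}. For a starting level $s\ge0$, put
\[
\Lambda(a)=\inf\{y\ge s:\operatorname{Leb}([s,y]\setminus B)>a\},\quad a\ge0,\qquad\Lambda(0-)=s.
\]
This function is right-continuous and takes its values outside $B$. The set $B$ has full measure in each interval that $\Lambda$ jumps over, and the part of each band above $s$ lies in one such interval. Thus $\Lambda(a)=s+a+\sum_{u\le a}\Delta\Lambda(u)$.

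\begin{proposition}\label{p:exist}
Let $x=\bar x=s$. There is an adapted increasing c\`adl\`ag process $K$ with $K_0=0$ such that $A_t=\sup_{u\le t}(X_u+K_u)-s$ is continuous and
\begin{equation}\label{e:band}
S=\Lambda\bigl((1-\beta)A\bigr),\qquad U=S-(s+A-X-K)
\end{equation}
satisfy $U\ge0$ and $\int_0^\infty\Indic{U_t>0}\,\dd K_t=0$. With $J=(S-s)/(1-\beta)-A$, the control
\[
\pi^B=\bigl(\beta(A+J),\,K+J\bigr)
\]
is admissible and has capital $U$ and record $S$. It can be taken adapted to the filtration of $X$, except possibly when $s=0$ and infinitely many bands accumulate at $0$.
\end{proposition}

Here $K$ represents the compulsory bailouts and the pure jump process $J$ the voluntary ones. Tax is paid at rate $\beta$, and when the record reaches a band, a lump sum lifts capital and record together to the other side.

To describe the values of these controls, set
\[
p=\frac\beta{1-\beta},\qquad\kappa=\frac{\eta-\beta}{1-\beta},\qquad r=(p+1)\frac{Z'}Z .
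\]
The constant $\kappa$ is the net cost of raising the record by one unit through a taxed bailout. Consider the linear equation
\begin{equation}\label{e:linear}
f'=\kappa+r\,(f-\eta n).
\end{equation}
Its solutions on $[0,\infty)$ are the functions $w_0+CZ^{p+1}$, $C\in\RR$, where
\begin{equation}\label{e:w0}
w_0(s)=\eta n(s)+\int_s^\infty\Bigl(\frac{Z(s)}{Z(y)}\Bigr)^{p+1}\bigl(\eta n'(y)-\kappa\bigr)\,\dd y .
\end{equation}
Since $n'\to0$ and $Z'/Z\to\Phi$, we have $w_0(s)\to\beta/\Phi$ as $s\to\infty$.

\begin{proposition}\label{p:value}
Let $\eta\ge0$ and $f\in C^1[0,\infty)$, and put
\[
F_f(x,s)=\eta G(x)+\frac{Z(x)}{Z(s)}\bigl(f(s)-\eta G(s)\bigr).
\]
\begin{enumerate}
\item If $f$ solves \eqref{e:linear} and $c\ge\bar x$, then $\EE[P_{\tau_c}+e^{-q\tau_c}f(c)]=F_f(x,\bar x)$ under $\pi^0$.
\item If $f$ is bounded, $f'=\kappa$ on $B$ and \eqref{e:linear} holds off $B$, then $v^{\pi^B}(s,s)=f(s)$ for all $s\ge0$. In particular, $v^{\pi^0}(s,s)=w_0(s)$.
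\end{enumerate}
\end{proposition}

The formulas for $\pi^0$ are essentially those of \cite{AI,ALW}. Both propositions are proved in Section~\ref{s:proofs}.

\section{Solution of the optimal control problem}\label{s:solution}

\subsection{Main result}

Define
\begin{equation}\label{e:eta0}
m(s)=\frac{\int_s^\infty Z^{-p-1}n'}{\int_s^\infty Z^{-p-1}},\qquad
\eta_0(s)=\frac{\beta}{1-(1-\beta)m(s)}=\frac{p\int_s^\infty Z^{-p-1}}{p\int_s^\infty Z^{-p}-Z(s)^{-p}\rho(s)},
\end{equation}
where the last equality is an integration by parts. By \eqref{e:nprime}, $\eta_0$ is continuous on $[0,\infty)$, takes values in $(\beta,1)$ and tends to $\beta$. Hence
\[
\eta^*:=\max_{s\ge0}\eta_0(s)\in(\beta,1).
\]

For $\beta<\eta\le1$, let $w$ be the unique bounded solution (see Lemma~\ref{l:ode}) of
\begin{equation}\label{e:ode}
w'=\kappa-r\,(w-\eta n)^-\qquad\text{on }[0,\infty).
\end{equation}
For $\eta=\beta$, let $w\equiv\beta/\Phi$, which also solves \eqref{e:ode}. From now on,
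\[
B=\{s\ge0:w(s)>\eta n(s)\},\qquad
\ell(s)=s\wedge\inf\bigl\{y\ge0:\eta(n(y)-y)\le w(s)-\eta s\bigr\}.
\]
As $n(y)-y$ is strictly decreasing, $\ell(s)=s$ off $B$ and $\ell(s)<s$ on $B\setminus\{0\}$.

The \emph{band strategy} from $(x,\bar x)$ has two stages. In the first, we use minimal bailouts until time $\tau_{\ell(\bar x)}$, and then inject the amount which brings the capital up to $\bar x$. In the second, we use $\pi^B$ from $(\bar x,\bar x)$. So, if the initial record lies inside a band, the government waits for the capital to recover to the trigger level $\ell(\bar x)$, and then lifts it past the top of the band in one step.

\begin{theorem}\label{t:main}
Let $X$ be spectrally negative with finite mean, and let $\eta\ge0$ and $\bar x\ge x\vee0$. The supremum in \eqref{e:problem} is unchanged if $\Pi$ is replaced by $\Pi^c$, and the following hold.
\begin{enumerate}
\item If $\eta<\beta$, then $v^*(x,\bar x)=\infty$.
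\item If $\beta\le\eta\le1$, then, with $\ell=\ell(\bar x)$,
\begin{equation}\label{e:v}
v^*(x,\bar x)=\begin{cases}
\eta G(x)+\dfrac{Z(x)}{Z(\ell)}\bigl(w(\bar x)-\eta(\bar x-\ell)-\eta G(\ell)\bigr),&x\le\ell,\\[2ex]
w(\bar x)-\eta(\bar x-x),&\ell\le x\le\bar x.
\end{cases}
\end{equation}
For $\eta>\beta$ the band strategy is optimal. For $\eta=\beta$ no control is optimal.
\item Let $\beta<\eta\le1$. If $\eta\ge\eta_0(s)$ for all $s\ge\bar x$, then $\pi^0$ is optimal. Otherwise, no control with continuous $M$ is optimal.
\item If $\eta\ge1$, the threshold strategy of \cite{ALW} is optimal in the larger class $\Pi$.
\end{enumerate}
In particular, a threshold tax rate with minimal bailouts is optimal for all initial states if and only if $\eta\ge\eta^*$.
\end{theorem}

Part (iv) is a small extension of the main theorem of \cite{ALW} and relies on it. The next lemma describes $w$ and $B$.

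\begin{lemma}\label{l:ode}
Let $\beta<\eta\le1$ and $c^*=\sup\{s:\eta_0(s)>\eta\}$, with $\sup\emptyset=0$. Then \eqref{e:ode} has a unique bounded solution $w$. It equals $w_0$ on $[c^*,\infty)$ and satisfies
\begin{equation}\label{e:premium}
w(s)=w_0(s)+\int_s^\infty\Bigl(\frac{Z(s)}{Z(y)}\Bigr)^{p+1}r(y)\bigl(w(y)-\eta n(y)\bigr)^+\,\dd y .
\end{equation}
Moreover, $\{\eta_0>\eta\}\subset B\subset[0,c^*)$, and $w(s)/\eta$ is strictly decreasing in $\eta$ for each $s$.
\end{lemma}

\begin{proof}
By \eqref{e:w0}, $w_0(s)>\eta n(s)$ if and only if $\eta m(s)>\kappa$, that is, $\eta_0(s)>\eta$. So $w_0$ solves \eqref{e:ode} on $[c^*,\infty)$, and $c^*<\infty$. Equation \eqref{e:ode} has continuous coefficients and is Lipschitz in $w$, so this solution extends backwards to $0$. The difference $d=w-w_0$ solves $d'=rd-r(w-\eta n)^+$ and vanishes beyond $c^*$. This gives \eqref{e:premium}, hence $w\ge w_0$ and the two inclusions.

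For large $s$, we have $w-\eta n\le-\epsilon$ for some $\epsilon>0$. If $e$ is the difference between another solution and $w$, then $e$ never vanishes and $|e|'\ge r\min(|e|,\epsilon)$ for large $s$. So $e$ is unbounded.

Finally, $D=w/\eta-n$ solves $D'=\kappa/\eta-n'-rD^-$ and tends to $-(1-\beta/\eta)/\Phi$, and $\kappa/\eta$ is strictly increasing in $\eta$. For $\eta_1<\eta_2$, the corresponding difference $D_1-D_2$ is therefore positive for large $s$ and has a strictly negative derivative at each of its zeros. It cannot have a largest zero, so it is positive everywhere.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The function $w$ is explicit between consecutive band ends. If $c<\infty$ is the right end of a band, then $w(s)=\eta n(c)-\kappa(c-s)$ on that band. If $c$ is the right end of a gap between bands, then $w=w_0+(Z/Z(c))^{p+1}(\eta n(c)-w_0(c))$ on that gap.
\item The set $B$ shrinks as $\eta$ increases, and it is empty exactly when $\eta\ge\eta^*$. For $\eta\le1$, the solution does not depend on $\alpha$.
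\item The band strategy is adapted to the filtration of $X$, except possibly when $\bar x=0$ and bands accumulate at $0$. That forces $w(0)=\eta n(0)$, which holds for at most one value of $\eta$. In this one case our optimal control uses a larger filtration, and we do not know whether that is necessary.
\end{enumerate}
\end{remark}

\subsection{Processes with positive jumps}\label{s:two}

When $X$ can jump upwards, there are several reasonable ways to tax a jump across a threshold, and we allow all of them. A \emph{threshold strategy with level $b\in[0,\infty]$} is any admissible control with minimal bailouts which uses the rate $\alpha$ when the capital before tax is at most $b$, and the rate $\beta$ when the previous record exceeds $b$.

\begin{theorem}\label{t:two}
Let $X$ be any L\'evy process with finite mean.
\begin{enumerate}
\item If $\eta\ge1$, every admissible control can be replaced by one with minimal bailouts without decreasing $P_\infty$.
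\item If $\eta\le1$, every admissible control can be replaced by one with constant tax rate $\beta$ without decreasing $P_\infty$.
\item If $\eta=1$, the constant tax rate $\beta$ with minimal bailouts is optimal.
\end{enumerate}
On the other hand, whenever $\eta\ne1$ and $\alpha<\beta$, there is a L\'evy process with finite mean such that, for each $b$, there is an initial state at which no threshold strategy with level $b$ is optimal.
\end{theorem}

A statement similar to (i), for dividends in a diffusion model, appears in \cite{RRS}.

\subsection{Examples}

\begin{example}
Let $X$ be a driftless Brownian motion, scaled so that $\sigma^2=2q$. Then $Z(s)=\cosh s$ and $\rho(s)=n(s)=\tanh(s/2)$. Since $n'$ is strictly decreasing, so is $\eta_0$, and
\[
\eta^*=\frac{\int_0^\infty\cosh^{-p-1}}{\int_0^\infty\cosh^{-p}}=\frac{\Gamma(\frac{p+1}2)^2}{\Gamma(\frac p2)\,\Gamma(\frac p2+1)} .
\]
This equals $2/\pi$ when $\beta=1/2$. For $\beta<\eta<\eta^*$ there is a single band $B=[0,c^*)$, where $\eta_0(c^*)=\eta$, and on it $w(s)=\eta\tanh(c^*/2)-\kappa(c^*-s)$.
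\end{example}

\begin{example}\label{x:one}
The constant $\eta^*$ can be arbitrarily close to $1$. By \eqref{e:Gtilde}, $Z-1\le Z'/\Phi$, so
\[
1-\eta^*\le1-\eta_0(0)=\frac{\int_0^\infty Z^{-p-1}(Z-1)}{\int_0^\infty Z^{-p}}\le\Bigl(p\int_0^\infty Z(y/\Phi)^{-p}\,\dd y\Bigr)^{-1}.
\]
For $\psi(z)=z^2-dz$ we have $Z(y/\Phi)=(\epsilon e^y+e^{-\epsilon y})/(1+\epsilon)$ with $\epsilon=q/\Phi^2$. This tends to $1$ as $d\to\infty$, so $\eta^*\to1$ by Fatou's lemma.
\end{example}

\begin{example}
There can be arbitrarily many bands, none of which contains $0$. Fix $j\ge1$. Let $X$ have unit premium rate and claims in $\{1,\dots,j\}$, with $\nu([i,\infty))=\epsilon q/(1-e^{-qi})$ for $i=1,\dots,j$. As $\epsilon\to0$, we have $Z(s)\to e^{qs}$ locally uniformly. Considering the first claim shows that $\phi(s)=\nu((s,\infty))/q+O(\epsilon^2)$ uniformly in $s$. By \eqref{e:nprime}, $n'/\epsilon$ therefore converges uniformly to the function $\chi$ which equals $(1-e^{-qs})/(1-e^{-qi})$ on $[i-1,i)$ for $i\le j$, and vanishes on $[j,\infty)$.

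Choose $t<1$ larger than the mean of $\chi$ over each $[i-1,i)$. For small $\epsilon$, we have $\int_i^c(n'-\epsilon t)<0$ for all integers $i\ge0$ and all $c>i$, while $n'$ exceeds $\epsilon t$ by a fixed margin just to the left of each of $1,\dots,j$. Now take $\beta$ close to $1$, and $\eta\in(\beta,1)$ such that $\kappa/\eta=\epsilon t$. The weight defining $m(s)$ concentrates at $s$ as $p\to\infty$, so $m>\kappa/\eta$ at some point of each $(i-1,i)$, $i\le j$. These points belong to $B$. If an integer $i$ belonged to a band with right end $c$, then $0<w(i)-\eta n(i)=\int_i^c(\eta n'-\kappa)<0$, which is absurd. So there are at least $j$ bands.
\end{example}

\section{Proofs}\label{s:proofs}

\subsection{Construction of the tax process with band bailouts}

\begin{proof}[Proof of Proposition~\ref{p:exist}]
Suppose first that $\Lambda(0)>0$. As in \cite{AI}, we alternate between two phases. In the first, $K$ is frozen and $(U,S)$ is given by \eqref{e:band}, until $U$ would become negative. In the second, $A$ and $S$ are frozen and $K$ reflects $U$ at zero, until $U$ would exceed $S$. During each completed second phase, $X$ rises by at least $\Lambda(0)$. A c\`adl\`ag path does this only finitely often in bounded time, so $K$ is defined on $[0,\infty)$. As $X+K$ has no positive jumps, $A$ is continuous.

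If $s=0$ and $B\cap[0,2\epsilon]=\emptyset$ for some $\epsilon>0$, we use $\pi^0$ until time $\tau_\epsilon$ and continue as above.

In the remaining case, $s=\Lambda(0)=0$ and bands accumulate at $0$. Choose $a_k$ strictly decreasing to $0$, and put $y_k=\Lambda(a_k)$ for $k\ge1$ and $y_0=\infty$. Take independent pieces of path, the $k$th being the process constructed above from $(y_k,y_k)$, with its driving L\'evy process, run until $\tau_{y_{k-1}}$. By the strong Markov property, joining the pieces $j,j-1,\dots,1$ gives the process started from $(y_j,y_j)$, driven by a L\'evy process $X^j$.

By \eqref{e:tau}, the duration of the pieces $j,\dots,k+1$ is stochastically bounded by $\varsigma_{y_k}$, and the oscillation of $X^j$ over them by that of $X$ on $[0,\varsigma_{y_k}]$. These bounds do not depend on $j$ and vanish as $k\to\infty$. By monotonicity, the total duration $\epsilon_k$ and the total oscillation of all pieces beyond the $k$th tend to $0$ almost surely. We may therefore join all the pieces to obtain c\`adl\`ag processes started from $0$. They satisfy the required relations, because $(1-\beta)A_{\epsilon_k}=a_k$, and we have $X_{\epsilon_k+t}-X_{\epsilon_k}=X^k_t-y_k$.

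The joined history up to time $t$ is determined by the pieces beyond the $k$th and by $X^k$ on $[0,t]$. It is thus independent of the increments of $X^k$ after $t$. Letting $k\to\infty$ and using right-continuity, we see that $X$ is a L\'evy process, with the given exponent, in the filtration generated by $(X,K)$.

It remains to check admissibility. The process $J$ jumps only at time $0$, or when $(1-\beta)A$ first reaches one of the countably many jump levels of $\Lambda$. The latter times are predictable, so almost surely neither $X$ nor $K$ jumps at them. Hence $X+K=s+A$ at every jump of $J$, and $J$ otherwise stays constant. It follows that $M=s+A+J$. So $\dd T=\beta\,\dd M$, and the capital and record are given by \eqref{e:band}. Finally, $J$ is bounded, and Skorokhod's formula gives $K_t\le\beta A_t+\sup_{u\le t}X_u^-$. Consequently,
\begin{equation}\label{e:Kbound}
(1-\beta)K_t\le2\sup_{u\le t}|X_u|,
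\end{equation}
and the expectation of the right-hand side grows at most linearly in $t$.
\end{proof}

\subsection{Verification lemma and proof of Proposition~\ref{p:value}}

The verification lemma of \cite{ALW} requires a sum of products which is annihilated by $\Aa_q$, and a continuous record. We need a version without these restrictions. Call $F\colon\RR\times[0,\infty)\to\RR$ a \emph{test function} if it is $C^1$ on $[0,\infty)^2$, each $\partial_xF(\cdot,s)$ is locally Lipschitz on $(0,\infty)$, and $F(x,s)=F(0,s)+\eta x$ for $x\le0$. The operator $\Aa_q$ acts on the first variable.

Given an admissible control, let $\check U_u=U_{u-}+\Delta X_u$ be the capital just before the controller acts, with $\check U_0=x$ and $S_{0-}=\bar x$. Put
\begin{align*}
R_t={}&\int_0^te^{-qu}\bigl\{\partial_xF(U_u,S_u)\,\dd(L^c-T^c)_u+\partial_sF(U_u,S_u)\,\dd S^c_u\bigr\}\\
&+\sum_{0\le u\le t}e^{-qu}\bigl\{F(U_u,S_u)-F(\check U_u,S_{u-})\bigr\},
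\end{align*}
where the superscript denotes the continuous part.

\begin{lemma}\label{l:ito}
Let $F$ be a test function and let $g\ge0$ be continuous on $[0,\infty)^2$. Suppose that $\Aa_qF(\cdot,s)\le-g(\cdot,s)$ almost everywhere on $(0,\infty)$, for each $s$. Then, for $a\ge\bar x$, $t\ge0$ and $\tau=t\wedge\tau_a$,
\begin{equation}\label{e:ito}
\EE\Bigl[e^{-q\tau}F(U_\tau,S_\tau)-R_\tau+\int_0^\tau e^{-qu}g(U_u,S_u)\,\dd u\Bigr]\le F(x,\bar x).
\end{equation}
Equality holds if $\Aa_qF=0$ and $g=0$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a smooth probability density supported in $[1,2]$. Put $F^\epsilon(y,s)=\int F(y+\epsilon z,s)\zeta(z)\,\dd z$, and define $g^\epsilon$ in the same way. Then $F^\epsilon$ is $C^{2,1}$. By Fubini's theorem, $\Aa_qF^\epsilon\le-g^\epsilon$ on $[0,\infty)^2$, with equality in the second case. Since $L$, $T$ and $S$ have finite variation, It\^o's formula gives
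\[
e^{-q\tau}F^\epsilon(U_\tau,S_\tau)-R^\epsilon_\tau=F^\epsilon(x,\bar x)+\int_0^\tau e^{-qu}\Aa_qF^\epsilon(U_u,S_u)\,\dd u+N_\tau .
\]
Here $N$ is a sum of integrals against the Brownian part and the compensated jump measure of $X$. Up to time $\tau$ we have $(U_{u-},S_{u-})\in[0,a]^2$, so the integrands are bounded by a constant and by a constant multiple of the jump size, respectively. As $\int(\theta\wedge\theta^2)\,\nu(\dd\theta)<\infty$, we get $\EE N_\tau=0$. This proves the lemma for $F^\epsilon$ and $g^\epsilon$.

In $e^{-q\tau}F^\epsilon(U_\tau,S_\tau)-R^\epsilon_\tau$, the first term cancels against the last summand of $R^\epsilon_\tau$, so only values on $(-\infty,a]\times[0,a]$ are involved. On this set the $F^\epsilon$ are uniformly Lipschitz and converge uniformly to $F$. Their first derivatives, and $g^\epsilon$, converge uniformly on $[0,a]^2$. The jumps of $T$ and $S$ are bounded by those of $L$, the variables $T_{\tau-}$ and $S_{\tau-}$ are bounded, and $\EE L_t<\infty$. We conclude by dominated convergence.
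\end{proof}

\begin{lemma}[Verification lemma]\label{l:verif}
Let $F$ and $g$ be as in Lemma~\ref{l:ito}, and put $f(s)=F(s,s)$. Suppose that $F$ is bounded and $\partial_xF\le\eta$ on $\{0\le x\le s\}$, and that
\begin{equation}\label{e:diag}
\gamma+(1-\gamma)f'(s)\le\partial_xF(s,s),\qquad s\ge0,\ \gamma\in[\alpha,\beta].
\end{equation}
Then every $\pi\in\Pi$ satisfies
\begin{equation}\label{e:verif}
v^\pi(x,\bar x)+\EE\int_0^\infty e^{-qt}g(U_t,S_t)\,\dd t\le F(x,\bar x).
\end{equation}
\end{lemma}

\begin{proof}
We claim that $R\le-P$. Write $\dd T=H\,\dd M$ with $H\in[\alpha,\beta]$. The measure $\dd M^c$ is carried by $\{U=S\}$, so \eqref{e:diag} gives
\[
\partial_sF\,\dd S^c-\partial_xF\,\dd T^c=\bigl((1-H)f'(S)-\partial_xF(S,S)\bigr)\dd M^c\le-\dd T^c .
\]
Also $\partial_xF\,\dd L^c\le\eta\,\dd L^c$.

At a jump, an amount $\Delta L-\Delta M$ of the bailout raises the capital without passing the old record, and increases $F$ by at most $\eta(\Delta L-\Delta M)$. The rest moves the state along the diagonal by $(1-H)\Delta M$. Since $(1-H)f'\le\eta-H$, this increases $F$ by at most $\eta\Delta M-\Delta T$. The claim follows.

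Insert the claim into \eqref{e:ito}, and let $a\to\infty$ and then $t\to\infty$. The boundedness of $F$ and monotone convergence give \eqref{e:verif}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:value}]
The function $F=F_f$ is a test function with $\Aa_qF=0$ and $F(s,s)=f(s)$. Since $Z'\rho=Z-1$,
\begin{equation}\label{e:slope}
\partial_xF(s,s)=\eta+\frac{Z'(s)}{Z(s)}\bigl(f(s)-\eta n(s)\bigr).
\end{equation}
So \eqref{e:linear} says that \eqref{e:diag} holds with equality for $\gamma=\beta$.

We check that $R=-P$ under $\pi^B$; the same argument applies to $\pi^0$, with no lump sums. The record stays outside $B$, so the continuous growth of the record contributes $-\dd T^c$, as in the previous proof. A lump sum changes $F$ by $\kappa\Delta S=\eta\Delta J-\Delta T$. A jump of $K$ takes a negative capital to $0$ and changes $F$ by $\eta\Delta K$. If $X$ has bounded variation, then it has positive drift and $K^c=0$. Otherwise $W(0)=0$, and so $\partial_xF(0,s)=\eta$. In both cases the contribution of $K^c$ is $\eta\,\dd K^c$.

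Lemma~\ref{l:ito} now gives $F(x,\bar x)=\EE[P_\tau+e^{-q\tau}F(U_\tau,S_\tau)]$ for $\tau=t\wedge\tau_a$. For (i), take $a=c$, let $t\to\infty$ and note that $U=S=c$ at time $\tau_c$. For (ii), observe that
\begin{equation}\label{e:bdd}
F_f(x,s)=\eta\widetilde G(x)+\frac{Z(x)}{Z(s)}\bigl(f(s)-\eta\widetilde G(s)\bigr)
\end{equation}
is bounded on $\{0\le x\le s\}$, and let $a,t\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

In Steps 1--4 we assume that $\beta\le\eta\le1$, and write $v$ for the right-hand side of \eqref{e:v}.

\paragraph{Step 1: a family of supersolutions.}
For $h\in\RR$, define
\[
u_h(x)=h+\eta G(0)+\eta x-q\int_0^{x\vee0}\bigl(\eta\overline W(y)+hW(y)\bigr)^-\,\dd y,\qquad
\ell_h=\inf\{y\ge0:\eta\rho(y)+h\ge0\}.
\]
As $\rho$ is continuous and strictly increasing, $\ell_h\in[0,\infty]$ depends continuously on $h$. The function $u_h$ equals $k_h:=\eta G+hZ$ on $(-\infty,\ell_h]$ and is affine with slope $\eta$ afterwards. Moreover, $u_h(x)$ is jointly $C^1$ on $x\ge0$, with $u_h'\le\eta$ and $\partial_hu_h(x)=Z(x\wedge\ell_h)\ge1$. We claim that
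\begin{equation}\label{e:super}
\Aa_qu_h(x)\le-q\eta(x-\ell_h)^+,\qquad x>0,\ x\ne\ell_h .
\end{equation}

For $x<\ell_h$, both sides vanish. If $\ell_h=0$, then $h\ge0$ and $\Aa_qu_h(x)=-q\eta x-qh$. Now let $0<\ell_h<x$. The function $\eta-u_h'$ is nonnegative and vanishes beyond $\ell_h$. So, for $\theta>0$,
\[
u_h(x-\theta)-u_h(x)+\eta\theta=\int_{x-\theta}^x(\eta-u_h')\le\int_{\ell_h-\theta}^{\ell_h}(\eta-u_h')=k_h(\ell_h-\theta)-k_h(\ell_h)+\eta\theta .
\]
Also, $k_h'-\eta=qW(\eta\rho+h)$ changes sign from negative to positive at $\ell_h$. Hence $k_h'(\ell_h)=\eta$ and, if $\sigma>0$, $k_h''(\ell_h)\ge0$. Comparing term by term gives
\[
\Aa_qu_h(x)+qu_h(x)\le\Aa_qk_h(\ell_h)+qk_h(\ell_h)=qu_h(\ell_h),
\]
which is \eqref{e:super}.

\paragraph{Step 2: the upper bound.}
Define $h(s)$ by $u_{h(s)}(s)=w(s)$. By the implicit function theorem, $h$ is $C^1$, so $F(x,s)=u_{h(s)}(x)$ is a test function.

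We have $u_{-\eta\rho(s)}(s)=\eta n(s)$, so $s\in B$ if and only if $h(s)>-\eta\rho(s)$. If $s\notin B$, then $\ell_{h(s)}\ge s$ and $F(x,s)=F_w(x,s)$ for $x\le s$. If $s\in B$, then $\partial_xF(s,s)=\eta$ and, writing $h=h(s)$, we have $\ell_h\le s$ and
\[
w(s)-\eta s=u_h(\ell_h)-\eta\ell_h .
\]
Here $u_h(\ell_h)=\eta n(\ell_h)$ if $\ell_h>0$, and $u_h(0)\ge\eta n(0)$ if $\ell_h=0$. Thus $\ell_h=\ell(s)$. In both cases, $F=v$ on $\{x\le s\}$.

Together with \eqref{e:slope} and \eqref{e:ode}, this gives
\[
\partial_xF(s,s)=\eta-\frac{Z'(s)}{Z(s)}\bigl(w(s)-\eta n(s)\bigr)^-=\beta+(1-\beta)w'(s).
\]
Since $w'\le\kappa\le1$, condition \eqref{e:diag} follows.

The value $v(\ell(s),s)$ lies between $\eta n(0)\wedge w(s)$ and $w(s)$, so it is bounded. Hence $v$ is bounded on $\{0\le x\le s\}$, by monotonicity for $x\ge\ell(s)$ and by the identity \eqref{e:bdd} for $x\le\ell(s)$. Lemma~\ref{l:verif}, with $g(x,s)=q\eta(x-\ell_{h(s)})^+$, now shows that every $\pi\in\Pi$ satisfies
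\begin{equation}\label{e:loss}
v^\pi(x,\bar x)\le v(x,\bar x)-q\eta\,\EE\int_0^\infty e^{-qt}\bigl(U_t-\ell(S_t)\bigr)^+\,\dd t .
\end{equation}

\paragraph{Step 3: the band strategy.}
Let $\eta>\beta$. By Proposition~\ref{p:value}(ii) with $f=w$, the second stage has value $w(\bar x)$. If $x\ge\ell=\ell(\bar x)$, the first stage is an immediate injection of $\bar x-x$. If $x<\ell$, then no tax is paid before $\tau_\ell$, and the value at that time is $w(\bar x)-\eta(\bar x-\ell)$. We apply Proposition~\ref{p:value}(i), with initial record and $c$ both equal to $\ell$, and with the solution of \eqref{e:linear} that takes this value at $\ell$. In both cases the total value is $v(x,\bar x)$, so the band strategy is optimal. If $\eta\ge\eta_0$ on $[\bar x,\infty)$, then $\bar x\ge c^*$ and the band strategy is $\pi^0$.

\paragraph{Step 4: non-attainment.}
Suppose that $\eta>\beta$, that $\bar x<c^*$, and that $\pi$ has continuous $M$. By Lemma~\ref{l:ode}, there is $y\in B$ with $y>\bar x$. At the finite time $\tau_y$ we have $U=S=y>\ell(y)$. By right-continuity, the integral in \eqref{e:loss} is strictly positive, and so $v^\pi<v$.

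If $\eta=\beta$, then $B=[0,\infty)$. Under any admissible control, and for any $y>\bar x$, we have $U=S\ge y$ at time $\tau_y$. So again $v^\pi<v$.

\paragraph{Step 5: controls in $\Pi^c$.}
Now let $0\le\eta\le1$. Write $v^c$ for the supremum over $\Pi^c$ and $w^c(s)=v^c(s,s)$, so that $w^c\ge w_0$. We first show that
\begin{equation}\label{e:fast}
w^c(s)\ge w^c(c)-\kappa(c-s),\qquad s<c.
\end{equation}
From $(s,s)$, inject capital at a constant rate $k$, tax at rate $\beta$, and add minimal bailouts; in other words, apply $\pi^0$ to $X_t+kt$. At time $\tau_c$, switch to any given $\pi\in\Pi^c$ for the state $(c,c)$. The resulting control is in $\Pi^c$.

Put $\delta=(c-s)/(1-\beta)$. The time $\tau_c$ is at most the first passage time of $X_t+kt$ above $s+\delta$, so $\EE\tau_c\le\delta/(k+\psi'(0))$ for large $k$. At time $\tau_c$, we have $T=\beta\delta$ and $L=s+\delta-X_{\tau_c}$. By Wald's identity, $\EE L_{\tau_c}=\delta-\psi'(0)\EE\tau_c\to\delta$ as $k\to\infty$. The value of the control is at least
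\[
\bigl(\beta\delta+v^\pi(c,c)\bigr)\EE e^{-q\tau_c}-\eta\,\EE L_{\tau_c},
\]
which tends to $v^\pi(c,c)-\kappa(c-s)$. This proves \eqref{e:fast}.

If $\eta<\beta$, then $\kappa<0$, and letting $c\to\infty$ gives $w^c=\infty$. Since $v^c(x,\bar x)\ge w^c(\bar x)-\eta(\bar x-x)$, part (i) follows. If $\eta=\beta$, the same limit gives $w^c\ge\beta/\Phi=w$.

Let $\eta>\beta$ and put $e=w^c-w$. Then $e\le0$ by \eqref{e:loss}, and $e=0$ on $[c^*,\infty)$. If $(s,c)\subset B$, then \eqref{e:fast} gives $e(s)\ge e(c)$. For arbitrary $s<c$, we can instead use $\pi^0$ until time $\tau_c$, and Proposition~\ref{p:value}(i) yields
\[
w^c(s)\ge w_0(s)+\bigl(Z(s)/Z(c)\bigr)^{p+1}\bigl(w^c(c)-w_0(c)\bigr).
\]
Comparing with \eqref{e:premium} and using $e(c)\le0$, we get $e(s)\ge e(c)-\int_s^cr\,(w-\eta n)^+$.

Let $B'$ be a finite union of bands. Apply the first of these two bounds on $B'$ and the second on the rest of $[s,c^*]$. This gives
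\[
e(s)\ge-\int_{B\setminus B'}r\,(w-\eta n),
\]
and letting $B'\uparrow B$ shows that $w^c=w$.

Finally, the first stage of the band strategy does not move $M$. Following it with nearly optimal controls from $\Pi^c$, the calculation of Step 3 gives $v^c\ge v$ whenever $\beta\le\eta\le1$. Together with Steps 2--4, this proves (ii) and (iii).

\paragraph{Step 6: the case $\eta\ge1$.}
The value function $F$ of the optimal threshold strategy in \cite{ALW} has the form $\eta G(x)+h(s)Z(x)$, where $h$ is continuous, and is $C^1$ on either side of the threshold $b^*$. It is shown in \cite[Section~4.4]{ALW} that $F$ is bounded and $\partial_xF\le\eta$ on $\{0\le x\le s\}$, and that \eqref{e:diag} holds, with equality for $\gamma=\alpha$ below $b^*$ and for $\gamma=\beta$ above it.

If $b^*>0$, the equation defining $b^*$ there says that $\partial_xF(b^*,b^*)=1$. The two equalities then show that both one-sided derivatives of $h$ vanish at $b^*$. So $F$ is a test function, and Lemma~\ref{l:verif} with $g=0$ proves (iv).

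For the last assertion of the theorem, note that $\pi^0$ is the threshold strategy with level $0$, and that $M$ is continuous under any control with minimal bailouts.\qed

\subsection{Proof of Theorem~\ref{t:two}}\label{s:prooftwo}

\paragraph{Parts (i)--(iii).}
Let $(T,L)$ be admissible. Write $T_t=\mathcal T(M_t)$, where the random function $\mathcal T$ satisfies $\mathcal T(\bar x)=0$ and is interpolated linearly across the jumps of $M$. Its slopes lie in $[\alpha,\beta]$, and its restriction to $[\bar x,M_t]$ is known at time $t$. Note also that $P_\infty=q\int_0^\infty e^{-qt}(T_t-\eta L_t)\,\dd t$.

For (i), we adapt the contraction argument of \cite[Section~4.1]{ALW}, which is credited there to Le Gall and Yor. For increasing c\`adl\`ag $K$ with $0\le K\le L$, put
\[
M^K_t=\bar x\vee\sup_{u\le t}(X_u+K_u),\qquad\Theta(K)_t=\sup_{u\le t}\bigl(\mathcal T(M^K_u)-X_u\bigr)^+ .
\]
Since $M^K\le M$ and $U\ge0$, we have $\Theta(K)\le L$. The map $\Theta$ preserves adaptedness and is a $\beta$-contraction in the uniform norm on each $[0,t]$. Let $K$ be its fixed point, and put $T'=\mathcal T(M^K)$. By Skorokhod's lemma, $(T',K)$ is admissible with minimal bailouts. Denote its capital by $U'$, and let
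\[
\Xi=U-U'=(L-K)-(T-T').
\]

This process starts from $\Xi_{0-}=0$, and can decrease only through $\dd K$ or $\dd T$. The measure $\dd K$ is carried by $\{U'=0\}$, where $\Xi\ge0$. The measure $\dd T$ is carried by $\{X+L=M\}$, where $T-T'\le\beta(M-M^K)\le L-K$, so that again $\Xi\ge0$. Thus $\Xi$ can neither jump downwards to a negative value nor decrease while it is negative, and so $\Xi\ge0$. For $\eta\ge1$, it follows that $(T'-\eta K)-(T-\eta L)\ge\Xi\ge0$.

For (ii), let $E=(\beta(M-\bar x)-T)/(1-\beta)$. This is a continuous increasing function of $M$. Hence the running maximum of $X+L+E$ is $M+E$, and $T+E=\beta(M+E-\bar x)$. So $(T+E,L+E)$ is admissible, has tax rate $\beta$, and has the same capital as $(T,L)$. It increases $T-\eta L$ by $(1-\eta)E\ge0$.

For (iii), take $\mathcal T(y)=\beta(y-\bar x)$. Then $\Theta$ is a contraction on all c\`adl\`ag paths, and its unique fixed point gives a control which is admissible by the estimate \eqref{e:Kbound}. Applying (ii) and then (i) to any admissible control produces this one, so it is optimal.

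\paragraph{The counterexample.}
For $\eta<1$, use Theorem~\ref{t:main} with a process from Example~\ref{x:one} for which $\eta^*>\eta$. Now let $\eta>1$. We first build an auxiliary chain whose value along the diagonal has a strict local minimum, and then realise it as a limit of tax problems. Put $\bar\beta=1-\beta$, $\mu=q/(\eta-1)$ and $s^*=1+\beta$. Fix $N$ with
\[
s^*<N<\beta s^*+2\bar\beta<2,
\]
which is possible because $\beta s^*+2\bar\beta=s^*+\bar\beta^2$. Fix also an open interval $I\subset(1,N)$ containing $s^*$ on which $\beta s+2\bar\beta>N$. On $I$ we then have $s+\bar\beta>N$ as well.

\emph{The auxiliary chain.} The state space is $\{0\le x\le s\}$. At rate $\mu$, the state $(x,s)$ moves to $(0,s)$. At rate $\lambda$, it moves to $(x+1,s)$ if $x+1\le s$, and otherwise to $(z,z)$ with $z=\beta s+\bar\beta(x+1)$. Let $V(x,s)$ be the expected $q$-discounted integral of the running reward
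\[
f(x)=-x-(1+a)(N-x)^+,
\]
and put $\omega(s)=V(s,s)$. The constants $\lambda,a>0$ are chosen below. Both transitions are $1$-Lipschitz in the maximum norm, so $V$ is Lipschitz.

With $Q=q+\lambda+\mu$, we have
\[
Q\omega(s)=f(s)+\lambda\omega(s+\bar\beta)+\mu V(0,s).
\]
For an integer $k$ and $k-1\le s<k$, the function $V(0,s)$ equals a constant plus $C_k\,\omega(\beta s+\bar\beta k)$. Here $C_k$ is the expected discount factor at the time when $k$ more upward steps have accumulated since the last visit to $0$, so that $C_k\le(\lambda/(\lambda+q))^k$ and $C_2\ge(\lambda/Q)^2$. Therefore $\xi=-\omega'$ satisfies, for almost every $s>1$,
\begin{equation}\label{e:xi}
Q\xi(s)=-f'(s)+\lambda\xi(s+\bar\beta)+\mu\beta C_k\,\xi(\beta s+\bar\beta k),\qquad k=\lfloor s\rfloor+1 .
\end{equation}

On $(N,\infty)$ we have $f'=-1$, and \eqref{e:xi} is a contraction in $L^\infty(N,\infty)$ which does not involve $a$. Put $\xi_0=1/(q+\mu)$. As $\lambda\to0$, the equation gives first $\xi=\xi_0+O(\lambda^2)$ and then
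\[
\xi(s)=\xi_0+\frac{\mu\beta C_2\xi_0}{Q}\Indic{s<2}+O(\lambda^3),\qquad s>N,
\]
uniformly. For $s\in I$, we have $f'(s)=a$, and both arguments of $\xi$ on the right of \eqref{e:xi} exceed $N$. Hence
\[
Q\xi(s)=-a+(\lambda+\mu\beta C_2)\xi_0+d\,\Indic{s<s^*}+O(\lambda^4),\qquad d=\frac{\lambda\mu\beta C_2\xi_0}{Q},
\]
where the error does not depend on $a$, and $d$ is of exact order $\lambda^3$. Fix a small $\lambda$ and take $a=(\lambda+\mu\beta C_2)\xi_0+d/2$. Then
\begin{equation}\label{e:shape}
\begin{gathered}
\omega\text{ is strictly decreasing on }I\cap(0,s^*)\text{ and on }(N,\infty),\\
\omega\text{ is strictly increasing on }I\cap(s^*,\infty).
\end{gathered}
\end{equation}

\emph{The L\'evy process.} For small $\epsilon>0$, let $X$ be compound Poisson, with jumps $+1$, $-1/\epsilon$ and $-N$ at the respective rates
\[
\lambda,\qquad\mu_\epsilon=\frac{q-\epsilon}{\eta-1},\qquad\nu_\epsilon=\frac{\epsilon(1+a)}{\eta-1} .
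\]
Fix an initial state with $x\ge0$ and $\bar x>0$, and a control $\pi$ with minimal bailouts. Then $T-L=X-U$, and the compensator of $L$ has density $\mu_\epsilon(1/\epsilon-U)^++\nu_\epsilon(N-U)^+$. Writing $T-\eta L=(T-L)-(\eta-1)L$, we find
\[
v^\pi(x,\bar x)=c_\epsilon+\EE\int_0^\infty e^{-qt}\bigl(\epsilon f(U_t)-(q-\epsilon)(U_t-1/\epsilon)^+\bigr)\dd t,
\]
with $c_\epsilon$ independent of $\pi$. The record is at most $\bar x$ plus a Poisson process of rate $\lambda$, and $(U-1/\epsilon)^+\le\epsilon^2S^3$.

Apply Dynkin's formula to $V(U,S)$. The downward jumps of $(U,S)$ and those of the auxiliary chain contribute generator terms which differ by $O(\epsilon(1+S)^2)$. The upward jumps differ only through the choice of tax rate. Thus, uniformly in $\pi$,
\begin{equation}\label{e:expand}
v^\pi(x,\bar x)=c_\epsilon+\epsilon\bigl(V(x,\bar x)+D^\pi\bigr)+O(\epsilon^2),\qquad D^\pi=\EE\sum_te^{-qt}\bigl(\omega(S_t)-\omega(z_t)\bigr).
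\end{equation}
The sum is over the jumps which set a new record, and $z_t\le S_t$ is the record that the rate $\beta$ would have produced at that jump.

Choose $\delta>0$ and $s_1,s_2$ with $s_1+\delta<s^*<s_2$ and $[s_1,s_2+\delta]\subset I$. Consider the initial states $(s_i+\delta-1,s_i)$, $i=1,2$. If the first jump is upward and is taxed at rate $H$, it leads to the record $s_i+(1-H)\delta\in I$. While $S\in I$, every downward jump sends the capital to $0$. Hence every other record-setting jump starts from $(S,S)$ or $(1,S)$ with $S\in I$, or from a record above $N$. For all of these, $z_t>N$, so by \eqref{e:shape} their terms in $D^\pi$ are nonpositive. These terms vanish if the rate $\beta$ is used.

Taxing an upward first jump at rate $\alpha$ contributes
\[
\frac{\lambda}{q+\lambda+\mu_\epsilon+\nu_\epsilon}\Bigl(\omega\bigl(s_i+(1-\alpha)\delta\bigr)-\omega\bigl(s_i+(1-\beta)\delta\bigr)\Bigr)
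\]
to $D^\pi$. By \eqref{e:shape}, this is negative for $i=1$ and positive for $i=2$, and it stays away from zero as $\epsilon\to0$.

Fix $\epsilon$ small enough for this contribution to dominate the error in \eqref{e:expand}. If $b\ge s^*$, a threshold strategy with level $b$ uses the rate $\alpha$ on an upward first jump from the first initial state, and is beaten by the constant rate $\beta$. If $b<s^*$, it uses the rate $\beta$ on an upward first jump from the second initial state, and is beaten by using $\alpha$ on that jump and $\beta$ on all others. Since upward jumps have a fixed size, both better strategies have predictable tax rates.\qed

\begin{thebibliography}{99}

\bibitem{ALW} D.~Al Ghanim, R.~Loeffen and A.~R. Watson. Stochastic optimal control of L\'evy tax processes with bailouts. arXiv:2408.16385, 2024.

\bibitem{AH} H.~Albrecher and C.~Hipp. Lundberg's risk process with tax. \emph{Bl. DGVFM}, 28:13--28, 2007.

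\bibitem{AI} H.~Albrecher and J.~Ivanovs. Power identities for L\'evy risk models under taxation and capital injections. \emph{Stoch. Syst.}, 4:157--172, 2014.

\bibitem{ARZ} H.~Albrecher, J.-F. Renaud and X.~Zhou. A L\'evy insurance risk process with tax. \emph{J. Appl. Probab.}, 45:363--375, 2008.

\bibitem{AKP} F.~Avram, A.~E. Kyprianou and M.~R. Pistorius. Exit problems for spectrally negative L\'evy processes and applications to (Canadized) Russian options. \emph{Ann. Appl. Probab.}, 14:215--238, 2004.

\bibitem{APP} F.~Avram, Z.~Palmowski and M.~R. Pistorius. On the optimal dividend problem for a spectrally negative L\'evy process. \emph{Ann. Appl. Probab.}, 17:156--180, 2007.

\bibitem{AM} P.~Azcue and N.~Muler. Optimal reinsurance and dividend distribution policies in the Cram\'er--Lundberg model. \emph{Math. Finance}, 15:261--308, 2005.

\bibitem{Kyp} A.~E. Kyprianou. \emph{Fluctuations of L\'evy Processes with Applications}. Springer, second edition, 2014.

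\bibitem{Noba} K.~Noba. On the optimality of double barrier strategies for L\'evy processes. \emph{Stochastic Process. Appl.}, 131:73--102, 2021.

\bibitem{RRS} J.-F. Renaud, A.~Roch and C.~Simard. An optimization dichotomy for capital injections and absolutely continuous dividend strategies. arXiv:2311.10191, 2023.

\bibitem{WH} W.~Wang and Y.~Hu. Optimal loss-carry-forward taxation for the L\'evy risk model. \emph{Insurance Math. Econom.}, 50:121--130, 2012.

\bibitem{WWC} W.~Wang, X.~Wu and C.~Chi. Optimal implementation delay of taxation with trade-off for spectrally negative L\'evy risk processes. \emph{Eur. Actuar. J.}, 2021. arXiv:1910.08158.

\end{thebibliography}

\end{document}
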